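\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\hat H}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\title[Regularity for the $0$-fractional perimeter]{Regularity of minimizers of the $0$-fractional perimeter and of Riesz energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

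\begin{document}

\begin{abstract}
The renormalized functionals $\hh^\s$ of De Luca, Novaga and Ponsiglione join the fractional perimeters ($\s>0$) to the Riesz energies ($\s<0$) through the $0$-fractional perimeter. We develop the regularity theory of their local minimizers in $\R^d$ for $-2<\s\le0$. Minimizers have locally finite perimeter, and their boundary is a $C^1$ hypersurface, of class $C^\infty$ if $\s>-1$, outside a closed set of dimension at most $d-3$. This bound is attained when $\s$ is close to $-2$, and it improves to $d-4$ when $\s\ge-\frac12$. In particular, minimizers of the $0$-fractional perimeter are smooth in $\R^2$ and $\R^3$. The same regularity follows for minimizers of the fractional unstable obstacle problem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For $\s\in(-d,1)$ and a set $E\subset\R^d$ of finite measure, let
\begin{equation}\label{energy}
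\hh^\s(E):=\int_E\int_{B_1(x)\setminus E}\frac{\ud y\ud x}{|x-y|^{d+\s}}-\int_E\int_{E\setminus B_1(x)}\frac{\ud y\ud x}{|x-y|^{d+\s}}\,.
\end{equation}
This family was introduced by De Luca, Novaga and Ponsiglione \cite{DNP}. Up to a multiple of $|E|$, it is the fractional perimeter for $\s>0$ and the attractive Riesz energy for $\s<0$. The functional $\hh^0$ is the \emph{$0$-fractional perimeter}. Compactness, $\Gamma$-continuity in $\s$ and the isoperimetric inequality are proved in \cite{DNP}. We refer to \cite{CDNP} for the associated flows and to \cite{DPPP} for the asymptotics of fractional perimeters with exterior data.

The regularity of local minimizers has been studied extensively for $\s>0$. By the work of Caffarelli, Roquejoffre and Savin \cite{CRS}, completed in \cite{SV,BFV}, their boundary is smooth outside a closed set of dimension at most $d-3$. Better bounds are known for $\s$ close to $1$ \cite{CV}. For small positive $\s$, stable cones are flat in $\R^2$ \cite{Cas} and, by a recent result of Tsiamis \cite{T}, in $\R^3$. On the negative side, the case $\s=-2$ corresponds to the unstable free boundary problem of Monneau and Weiss \cite{MW}. Its fractional version was studied by Allen and Smit Vega Garcia \cite{AS}, who estimated the size of the singular set. When $\s<-1$ the potential of a set is $C^1$, so the boundary is regular wherever the gradient of the potential does not vanish. To our knowledge, no smoothness result was available for $-1\le\s\le0$, and in particular none for the $0$-fractional perimeter.

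In this paper we treat all $\s\in(-2,0]$. These are the nonpositive orders for which a blow-up sees only the affine part of a smooth forcing term; in the plane they are all the nonpositive orders. We allow such a forcing term, as well as a volume constraint. Our main result, Theorem \ref{main}, states that a local minimizer has locally finite perimeter, and that its boundary is of class $C^\infty$ (of class $C^1$ if $\s\le-1$) outside a closed set $\Sigma$ with
\[
\dim\Sigma\le d-3\quad\text{for }-2<\s\le0\,,\qquad\quad \dim\Sigma\le d-4\quad\text{for }-\tfrac12\le\s\le0\,.
\]
A negative bound means that $\Sigma$ is empty. In Theorem \ref{example} we show that the first bound is optimal for $\s$ close to $-2$. Thus, in $\R^3$, singularities are absent near the $0$-fractional perimeter and appear further down the family. In Corollary \ref{obstacle} we deduce the same regularity for the minimizing solutions of $(-\Delta)^sv=\chi_{\{v>0\}}$, for every $s\in(0,1)$.

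The theory of \cite{CRS} does not apply for $\s\le0$. The kernel is not integrable at infinity, so the tail terms in the improvement of flatness diverge, and a blow-up carries a renormalized forcing term that has to be controlled. We keep track of this term at every scale. We then prove that flat boundaries are Lipschitz by comparing $E$ with its translates $E+h$. If $E$ is flat and $h$ points outwards, the set $E\setminus(E+h)$ interacts so strongly with $(E+h)\setminus E$ that it must be empty. Blow-ups are shown to be cones by a renormalized monotonicity formula, and low-dimensional cones are classified through the second variation. In $\R^3$ the main step is a calibration on $S^2$, which bounds a singular integral of the normal along closed curves by their length.

We do not determine the first singular dimension for $\s=0$. The analysis of Lawson cones for small positive $\s$ in \cite{DdPW}, and the minimizing cone found by Palatucci \cite{P}, suggest that it is $d=7$.

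\section{Minimizers and their truncations}

Throughout the paper $d\ge2$, $\s\in(-2,0]$ and $K(z):=|z|^{-d-\s}$. Sets are identified up to null sets. We write $u=u_E:=\chi_E-\chi_{E^c}$, and $\partial E$ is the set of points $x$ such that $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. The outer normal is denoted by $\nu$.

\begin{definition}\label{defmin}
Let $\Omega\subset\R^d$ be open. A set $E$ with $|E|<\infty$ and $\hh^\s(E)<\infty$ is a \emph{local minimizer} in $\Omega$ if there are $g\in C^\infty(\Omega)$ and $\Lambda\ge0$ such that
\[
\hh^\s(E)\le\hh^\s(F)+\int g\,(\chi_F-\chi_E)+\Lambda|E\triangle F|^2\qquad\text{whenever }E\triangle F\Subset\Omega\,.
\]
\end{definition}

\begin{remark}\label{volume}
The quadratic term accounts for volume constraints. Suppose that $E$ minimizes $\hh^\s+\int g$ only among competitors of the same volume, and let $x_0\in\partial E\cap\Omega$. Choose a field $X\in C_c^\infty(\Omega\setminus\{x_0\})$ with $\int_E\Div X\ne0$, and a small ball $B$ around $x_0$. If $E\triangle F\Subset B$, the volume of $F$ is restored by following the flow of $X$ for a time which is a smooth function of $|F|-|E|$. Since $K$ is smooth between $B$ and the support of $X$, this changes the energy by $\mu(|F|-|E|)+O(|E\triangle F|^2)$ for a fixed $\mu\in\R$. Hence $E$ is a local minimizer in $B$.
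\end{remark}

Fix a smooth nonincreasing function $\vartheta$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $R>0$ and $0\le\lambda\le\frac12R^{-d-\s}$ we set
\begin{gather*}
k_R(z):=(K(z)-\lambda)\,\vartheta(|z|/R)\,,\qquad L_R(A,A'):=\int_A\int_{A'}k_R(x-y)\ud y\ud x\,,\\
P_R(F;B):=L_R(F\cap B,F^c)+L_R(F\setminus B,B\setminus F)\,.
\end{gather*}

\begin{definition}
Let $g\in C^\infty(\Omega)$. A set $E$ is \emph{$(R,\lambda,g)$-minimal} in $\Omega$ if, for every open $B\Subset\Omega$, we have $P_R(E;B)<\infty$ and
\[
P_R(E;B)\le P_R(F;B)+\int g\,(\chi_F-\chi_E)\qquad\text{whenever }E\triangle F\subset B\,.
\]
\end{definition}

The choices $F=E\setminus A$ and $F=E\cup A$, with $A\Subset\Omega$, give
\begin{equation}\label{oneside}
\begin{aligned}
L_R(A,E^c)+\textstyle\int_Ag&\le L_R(A,E\setminus A)&&\text{if }A\subset E\,,\\
L_R(A,E)-\textstyle\int_Ag&\le L_R(A,E^c\setminus A)&&\text{if }A\subset E^c\,.
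\end{aligned}
\end{equation}
Conversely, \eqref{oneside} implies minimality. Indeed, the identity
\[
P_R(E\cap F;B)+P_R(E\cup F;B)+2L_R(E\setminus F,F\setminus E)=P_R(E;B)+P_R(F;B)
\]
and \eqref{oneside} yield
\begin{equation}\label{submod}
2L_R(E\setminus F,F\setminus E)\le P_R(F;B)-P_R(E;B)+\int g\,(\chi_F-\chi_E)\,.
\end{equation}

\begin{lemma}\label{trunc}
\begin{itemize}
\item[(i)] Near each point of $\Omega$, a local minimizer is $(R,\lambda,g)$-minimal for suitable $R$, $\lambda$ and $g$.
\item[(ii)] If $E$ is $(R,\lambda,g)$-minimal and $0<t\le R$, then $E$ is $(t,\lambda,g_t)$-minimal, where
\[
g_t:=g-(k_R-k_t)*u\,.
\]
\item[(iii)] If $E$ is $(R,\lambda,g)$-minimal, then $E^r:=(E-x_0)/r$ is $(R/r,\lambda r^{d+\s},g^r)$-minimal, where $g^r(x):=r^\s g(x_0+rx)$. Moreover $g^r_t(x)=r^\s g_{rt}(x_0+rx)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\lambda=\Lambda$ and $R$ small. The kernel $K-k_R$ is smooth, and it is at least $\Lambda$ on $B_R$. For some constant $c_R$,
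\[
\hh^\s(F)=L_R(F,F^c)-\int_F\int_F(K-k_R)(x-y)\ud y\ud x+c_R|F|\,.
\]
If $\chi_F-\chi_E=\pm\chi_A$ and $\operatorname{diam}A\le R$, the part of the middle term which is quadratic in $\chi_A$ is at most $-\Lambda|A|^2$. This gives \eqref{oneside}, with forcing term $g+c_R-2(K-k_R)*\chi_E$.

(ii) Replacing $(R,g)$ by $(t,g_t)$ in \eqref{oneside} increases the difference between the right and the left side by $L_R(A,A)-L_t(A,A)$, understood as the integral of $k_R-k_t\ge0$ over $A\times A$.

(iii) This is a change of variables.
\end{proof}

The function $\psi_t:=t\partial_tk_t$ is radial, nonnegative and supported in $\{t/2\le|z|\le t\}$. It satisfies $|D^j\psi_t|\le Ct^{-d-\s-j}$, and $\psi_t\ge ct^{-d-\s}$ on an annulus of width comparable to $t$. We have
\begin{equation}\label{flow}
t\partial_tg_t=\psi_t*u\,.
\end{equation}
Consequently there are constants $C_j=C_j(d,\s)$ such that, on any compact subset of $\Omega$ and for all sufficiently small $t$,
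\begin{equation}\label{derg}
|D^jg_t|\le C_j\,t^{-\s-j}\qquad\text{if }j+\s>0\,.
\end{equation}

When $\s<0$, the potential $U:=k_t*u-g_t$ is continuous and independent of $t$, and \eqref{oneside} reads
\begin{equation}\label{potential}
L_R(A,A)\le\int_AuU\qquad\text{if }A\subset E\text{ or }A\subset E^c\,.
\end{equation}
In particular $uU\ge0$ in $\Omega$, and $U=0$ on $\partial E\cap\Omega$.

We shall also use inner variations. Let $\Phi_s$ be the flow of a field $X\in C_c^\infty(B)$, and let
\begin{equation}\label{inner}
\F(s):=P_R(\Phi_s(E);B)+\int_{\Phi_s(E)\cap B}g\,.
\end{equation}
After a change of variables, the first term is an integral over $(E\times E^c)\setminus(B^c\times B^c)$. For small $s$, the first two $s$-derivatives of its integrand are bounded by $C_X(K\chi_{B_{2R}})(x-y)$. Hence $\F$ is $C^2$, with $\F'(0)=0$ and $\F''(0)\ge0$. By dominated convergence, these derivatives are the limits of those obtained from smooth approximations of the kernel which satisfy the same bounds.

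The next estimate follows the argument of Cinti, Serra and Valdinoci \cite{CSV}.

\begin{lemma}\label{BV}
If $E$ is $(8,\lambda,g)$-minimal in $B_4$ and $\|g\|_{C^2(B_4)}\le M$, then the perimeter of $E$ in $B_1$ is at most $C(d,\s,M)$.
\end{lemma}

\begin{proof}
Comparison with $E\setminus B_3$ gives $P_8(E;B_3)\le C$. Let $X\in C_c^\infty(B_3)$ be equal to a unit vector $e$ on $B_2$. Then $\F(s)-\F(0)\le Cs^2$. Let $a_1$ and $a_2$ be the measures of $B_1\cap E\setminus(E+se)$ and $B_1\cap(E+se)\setminus E$. Since $k_8\ge c$ on $B_2$, \eqref{submod} gives $a_1a_2\le Cs^2$. Moreover $|a_1-a_2|\le|B_1\triangle(B_1-se)|\le C|s|$. Hence $a_1+a_2\le C|s|$ for every direction $e$.
\end{proof}

\begin{lemma}\label{limits}
\begin{itemize}
\item[(i)] If $E$ is $(R,\lambda,g)$-minimal in $\Omega$ and $x\in\partial E\cap\Omega$, then $|g_t(x)|\le Ct^{-\s}$ for all small $t$.
\item[(ii)] Let $E_n$ be $(R,\lambda_n,g_n)$-minimal in $\Omega$, with $E_n\to E$ in $L^1_{\rm loc}(\R^d)$, $\lambda_n\to\lambda$ and $g_n\to g$ in $C^\infty_{\rm loc}(\Omega)$. Then $E$ is $(R,\lambda,g)$-minimal. If $x_n\in\partial E_n$ and $x_n\to x\in\Omega$, then $x\in\partial E$.
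\end{itemize}
\end{lemma}

\begin{proof}
For the minimality in (ii), take $B$ smooth and compare $E_n$ with $(F\cap B)\cup(E_n\setminus B)$. Since $L_R(B,B^c)<\infty$, we conclude by dominated convergence and Fatou's Lemma. For the other statements we consider two cases.

\emph{Case 1: $\s<0$.} Statement (i) follows from $g_t(x)=k_t*u(x)$. In (ii) the potentials converge locally uniformly, so $U(x)=0$. If $x\notin\partial E$, then $U$ is smooth and has a sign near $x$, whence $|U(y)|\le C|y-x|^2$. Now \eqref{potential} with $A=B_\rho(x)$ gives $\rho^{d-\s}\le C\rho^{d+2}$ for small $\rho$, which is false.

\emph{Case 2: $\s=0$.} We claim that there are $c_0,C_0>0$ such that, if $E$ is $(1,\lambda,g)$-minimal in $B_2$ and $m:=\inf_{B_1}g$, then
\[
m+c_0\log\frac1{|E\cap B_1|}\ge C_0\quad\Longrightarrow\quad|E\cap B_{1/2}|=0\,.
\]
Both statements follow by applying the claim to rescalings of the sets and of their complements, and using \eqref{derg} with $j=1$.

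Let $V(r):=|E\cap B_r|$ and $A:=E\cap B_s$. By \eqref{oneside}, $L_1(A,A^c)+m|A|\le2L_1(A,B_s^c)$. Since $k_1$ is radially nonincreasing, $L_1(A,A^c)\ge|A|(c_0\log(1/|A|)-C)$. Averaging over $s\in(r',r)$, we find
\[
V(r')\Big(m+c_0\log\frac1{V(r)}-C\Big)\le2V(r)\int\min\Big\{1,\frac{|z|}{r-r'}\Big\}k_1(z)\ud z\le CV(r)\log\frac2{r-r'}\,.
\]
Take $r_0=1$ and $r_j=r_{j-1}-\frac1{4j^2}$. If $C_0$ is large, induction gives $V(r_j)\le2^{-j}V(1)$. Since $r_j>\frac12$, the claim follows.
\end{proof}

\section{Regular points}

We first consider $\s>-1$. The scheme of improving an approximate monotonicity while slightly closing the cone of directions is borrowed from Caffarelli's work on free boundaries \cite{Caf}. Here the improvement comes from inequality \eqref{star} below.

\begin{theorem}[Flatness implies smoothness]\label{flat}
Let $\s\in(-1,0]$ and $M>0$. There is $\e>0$ with the following property. If $E$ is $(1,\lambda,g)$-minimal in $B_4$, $|\nabla g|\le M$, and
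\[
\{x_d<-\e\}\cap B_4\subset E\cap B_4\subset\{x_d<\e\}\,,
\]
then $\partial E\cap B_1$ is a $C^\infty$ hypersurface.
\end{theorem}

\begin{proof}
Write $x=(x',x_d)$. We say that $E$ is \emph{$(\theta,\rho)$-flat} in $B_t$ if there is a $\theta$-Lipschitz function $f$ such that
\[
\{x_d<f(x')-\rho\}\cap B_t\subset E\cap B_t\subset\{x_d<f(x')+\rho\}\,.
\]
Set
\[
\gamma:=\frac{1+\s}{10}\,,\qquad\delta:=\rho^\gamma\,,\qquad\ell:=\rho^{1-2\gamma}\,,\qquad\Delta:=\rho^{1/2}\,.
\]

\emph{Claim: if $\rho$ is small, $\theta+\delta\le1$, $t\in[2,3]$ and $E$ is $(\theta,\rho)$-flat in $B_t$, then $E$ is $(\theta+\delta,\rho/2)$-flat in $B_{t-4\Delta}$.}

We start from $\theta=0$, $\rho=\e$, $t=3$ and iterate the claim. The sums of the numbers $\delta$ and $\Delta$ are small with $\e$. Hence $E$ is a Lipschitz subgraph in $B_2$, and Proposition \ref{smooth} concludes the proof.

To prove the claim, let $\mathcal C:=\{h:h_d\ge(\theta+\delta)|h'|\}$ and fix $h\in\mathcal C$ with $\rho/4\le|h|\le\rho/2$. Set
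\[
A:=E\setminus(E+h)\,,\qquad A^*:=(E+h)\setminus E\,.
\]
In $B_{t-\rho}$ the set $A$ is contained in the strip $S:=\{|x_d-f(x')|\le\rho\}$. We shall show that $|A\cap B_{t-4\Delta}|=0$.

\emph{Step 1: comparison with the translate.} Let $\tau\in[\ell,\Delta]$ and $A'\subset A\cap B_t$. We add the first inequality in \eqref{oneside} for $E$ to the second one for $E+h$, both at scale $\tau$. The interactions of $A'$ with $E\cap(E+h)$ and with $E^c\cap(E+h)^c$ are finite and cancel. What remains is
\[
2L_\tau(A',A^*)+\int_{A'}\big(g_\tau-g_\tau(\cdot-h)\big)\le2L_\tau(A',A\setminus A')\,.
\]
Since $g_\ell-g_\ell(\cdot-h)=g_\tau-g_\tau(\cdot-h)+2(k_\tau-k_\ell)*(\chi_{A^*}-\chi_A)$, we obtain
\begin{equation}\label{star}
\int_{A'}\big(g_\ell-g_\ell(\cdot-h)\big)\le2L_\tau(A',A\setminus A')\,.
\end{equation}

\emph{Step 2: the left side of \eqref{star} is large.} Let $e:=h/|h|$, and let $G$ be the subgraph of $f$. Then $e\cdot\nu_G\ge c\delta$. At a point $x\in B_{t-2\Delta}$ within distance $2\rho$ of $\partial G$, and for $\tau\in[\ell,\Delta]$, we have
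\begin{gather*}
-\partial_e(\psi_\tau*u_G)(x)=2\int_{\partial G}\psi_\tau(x-y)\,e\cdot\nu_G\ud\mathcal H^{d-1}(y)\ge c\delta\tau^{-1-\s}\,,\\
|\nabla\psi_\tau*(u-u_G)(x)|\le C\rho\,\tau^{-2-\s}\le C\delta^2\tau^{-1-\s}\,.
\end{gather*}
By \eqref{flow}, $\partial_eg_\ell(x)\ge c\delta\ell^{-1-\s}-C\Delta^{-1-\s}\ge c\rho^{-7\gamma}$. Hence
\begin{equation}\label{gain}
g_\ell-g_\ell(\cdot-h)\ge c\rho^{1-7\gamma}\qquad\text{on }A\cap B_{t-3\Delta}\,.
\end{equation}

\emph{Step 3: $A$ has density zero at each $x_0\in B_{t-4\Delta}$.} Let $v(r):=|A\cap B_r(x_0)|$. For $r\le\Delta$ we take $A'=A\cap B_s(x_0)$ in \eqref{star} and average over $s\in(r/2,r)$. By \eqref{gain},
\begin{equation}\label{decay}
v(r/2)\le C\rho^{7\gamma-1}\,T_\tau(r)\,v(r)\,,
\end{equation}
where
\[
T_\tau(r):=\sup_{x\in B_r(x_0)}\int_{A\cap B_\tau(x)}\min\Big\{1,\frac{|x-y|}r\Big\}K(x-y)\ud y\,.
\]
Fix an integer $N$ with $(N-1)\gamma\ge3d+1$, and set $r_j:=2^{-j}\Delta$. For small $\rho$ we have $r_N\ge\ell$. Since $|S\cap B_s(x)|\le C\min\{s,\rho\}s^{d-1}$, for $j\le N$ we get
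\[
T_\Delta(r_j)\le C\rho\,\Delta^{-1-\s}\log(1/\rho)=C\rho^{1-5\gamma}\log(1/\rho)\,.
\]
So \eqref{decay} gives $v(r_{j+1})\le\rho^\gamma v(r_j)$ for these $j$, and therefore
\begin{equation}\label{tiny}
v(r_j)\le\rho^{2d}\,r_j^{d+1}
\end{equation}
for $j=N-1$ and $j=N$.

Suppose that \eqref{tiny} holds for all indices from $N-1$ up to some $j\ge N$. We split the domain of integration into $B_{2r_j}(x_0)$ and dyadic annuli. Using $K(z)\le|z|^{-d}$ for $|z|\le1$ and $\int_F|z|^{1-d}\ud z\le C|F|^{1/d}$, we find
\[
T_{r_N}(r_j)\le C\sum_{i=N-1}^{j-1}\frac{v(r_i)^{1/d}}{r_i}\le C\rho^2\,.
\]
By \eqref{decay}, $v(r_{j+1})\le2^{-d-1}v(r_j)$. Thus \eqref{tiny} holds for all $j\ge N$, and $A$ has density zero at $x_0$. It follows that $|A\cap B_{t-4\Delta}|=0$.

\emph{Conclusion.} Every $h\in\mathcal C$ with $|h|\ge\rho/4$ is an integer multiple of a vector of the kind considered above. Hence, if $x,y\in B_{t-4\Delta}$ are density points of $E$ and $E^c$ respectively, then $x-y\notin\mathcal C\setminus B_{\rho/4}$, and so
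\[
x_d-y_d\le(\theta+\delta)|x'-y'|+\rho/4\,.
\]
The claim follows, with the function $y'\mapsto\sup_x\big(x_d-(\theta+\delta)|x'-y'|\big)$, the supremum being taken over all such $x$.
\end{proof}

For $\s\le-1$, the role of flatness is played by the gradient of the forcing term.

\begin{proposition}\label{steep}
Let $\s\in(-2,-1]$ and $M>0$. There is $M_0$ with the following property. If $E$ is $(1,\lambda,g)$-minimal in $B_4$, $|D^2g|\le M$ and $|\nabla g(0)|\ge M_0$, then $\partial E\cap B_1$ is a $C^1$ hypersurface, and $t^{1+\s}|\nabla g_t|\to\infty$ on it as $t\to0$.
\end{proposition}

\begin{proof}
If $\s<-1$, then $\nabla k_t\in L^1$. So $U$ is $C^1$, $|\nabla U|\ge M_0-C$ in $B_1$ and $\nabla g_t\to-\nabla U$. The statement follows from the implicit function theorem.

Let $\s=-1$, $x\in\partial E\cap B_1$ and $p(t):=\nabla g_t(x)$. We have $U(x)=0$, $|k_t*u|\le Ct$ and $|D^2g_t|\le C/t$. Hence $U(y)=-p\cdot(y-x)+O(t)$ in $B_t(x)$. In this ball, $E$ therefore coincides with the half-space $\{p\cdot(y-x)<0\}$ outside a strip of width $Ct/|p|$. By \eqref{flow},
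\[
-tp'=c_t\frac p{|p|}+O\Big(\frac1{|p|}\Big)\,,\qquad c\le c_t\le C\,.
\]
If $M_0$ is large, we get $|p(t)|\ge M_0/2+c\log(1/t)$ and $|t(p/|p|)'|\le C|p|^{-2}$. So $p/|p|$ converges as $t\to0$, uniformly in $x$, to a continuous unit field $\nu(x)$. In $B_t(x)$ the set $E$ coincides with $\{\nu(x)\cdot(y-x)<0\}$ outside a strip of width $o(t)$, uniformly in $x$. Thus $\partial E$ is $C^1$.
\end{proof}

\begin{definition}
Let $E$ be $(R,\lambda,g)$-minimal in $\Omega$. If $\s>-1$, we denote by $\Sigma(E)$ the set of points of $\partial E\cap\Omega$ near which $\partial E$ is not a $C^\infty$ hypersurface. If $\s\le-1$, we denote by $\Sigma(E)$ the set of points $x\in\partial E\cap\Omega$ at which $t^{1+\s}|\nabla g_t(x)|$ does not tend to $\infty$ as $t\to0$.
\end{definition}

In both cases $\Sigma(E)$ is relatively closed, and $\partial E$ is $C^1$ away from it. Moreover, there is $M_0=M_0(d,\s)$ such that
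\begin{equation}\label{degenerate}
|\nabla g_t|\le M_0\,t^{-1-\s}\qquad\text{on }\Sigma(E)
\end{equation}
for all small $t$, locally uniformly. These facts follow from \eqref{derg} and, for $\s\le-1$, from Proposition \ref{steep}.

\section{Blow-ups}

We call $E$ an \emph{entire minimizer} if it is $(t,0,g_t)$-minimal in $\R^d$ for every $t>0$, where the functions $g_t$ satisfy \eqref{flow} and \eqref{derg} on $\R^d$ for every $t>0$.

Let $E$ be $(R,\lambda,g)$-minimal and let $x_0\in\Sigma(E)$. By \eqref{derg}, Lemma \ref{limits}(i) and \eqref{degenerate}, for each fixed $t$ the functions $g_t^r$ are locally bounded, with all their derivatives, as $r\to0$. By Lemma \ref{BV}, the sets $E^r$ have locally bounded perimeter. Hence, by Lemma \ref{limits}(ii), every sequence $r_n\to0$ has a subsequence along which $E^{r_n}$ and $g_t^{r_n}$ converge to an entire minimizer $E^0$ and its forcing terms. We call $E^0$ a \emph{blow-up} of $E$ at $x_0$. We have
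\begin{equation}\label{usc}
x_n\in\Sigma(E^{r_n})\,,\quad x_n\to x\qquad\Longrightarrow\qquad x\in\Sigma(E^0)\,.
\end{equation}
Indeed, $x\in\partial E^0$ by Lemma \ref{limits}(ii). If $\s\le-1$, we pass to the limit in \eqref{degenerate}. If $\s>-1$ and $\partial E^0$ were smooth near $x$, then by Lemma \ref{limits}(ii) we could apply Theorem \ref{flat} to $E^{r_n}$ in a small ball around $x$, for large $n$.

We now prove that blow-ups are cones, by a formula of Weiss type \cite{W} for an extension of the potential in the spirit of \cite{CS}. For $\s=0$ the Weiss energy is infinite, but its divergent part does not depend on the scale.

\begin{theorem}\label{cone}
Every blow-up at a point of $\Sigma(E)$ is a cone.
\end{theorem}

\begin{proof}
We may assume that $x_0=0$ and that $E$ is $(1,\lambda,g)$-minimal in $B_4$. Let $\bar u:=u\chi_{B_3}$, which is of bounded variation by Lemma \ref{BV}. Let $\tilde g:=g+(K-k_1)*\bar u$, and let $l$ be the first order Taylor polynomial of $\tilde g$ at $0$. For $X=(x,y)\in\R^d\times(0,\infty)$ we set
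\[
K^y(x):=|X|^{-d-\s}\,,\qquad W(X):=K^y*\bar u(x)-l(x)\,,\qquad W^r(X):=r^\s W(rX)\,.
\]
With $a:=1+\s$ and $\bar u^r:=\bar u(r\,\cdot)$, we have
\[
\Div(y^a\nabla W^r)=0\,,\qquad Z^r:=-y^a\partial_yW^r=\varrho_y*\bar u^r\,.
\]
Here $\varrho_y(x):=(d+\s)y^{2+\s}|X|^{-d-\s-2}$ has a mass $c_*$ independent of $y$. A dot will denote $r\partial_r$, so that $\dot W^r=X\cdot\nabla W^r+\s W^r$.

Let $\eta:=\vartheta(|X|)$ and $\omega:=-\vartheta'(|X|)/|X|\ge0$. For $\delta>0$ define
\[
\Psi_\delta(r):=\int_{\{y>\delta\}}y^a\big(\eta|\nabla W^r|^2+\s\omega(W^r)^2\big)-2\int_{\{y=\delta\}}\eta Z^rW^r\,.
\]
Integrating by parts, we obtain the two identities
\begin{align}
\Psi_\delta(r)&=\int_{\{y>\delta\}}y^a\omega W^r\dot W^r-\int_{\{y=\delta\}}\eta Z^rW^r\,,\label{w1}\\
\dot\Psi_\delta(r)&=2\int_{\{y>\delta\}}y^a\omega(\dot W^r)^2-2\int_{\{y=\delta\}}\eta\dot Z^rW^r\,.\label{w2}
\end{align}

\emph{Step 1: the oscillation of $\Psi_\delta$ for small $r$ is bounded independently of $\delta$.} Let $k_1^r$ be the kernel $k_1$ with $\lambda$ replaced by $\lambda r^{d+\s}$. For $|X|\le1$,
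\[
W^r=\big(K^y-(K-k^r_1)\big)*\bar u^r-g_1^r+(\tilde g-l)^r\,.
\]
The last two terms are bounded in $C^1$. For $|z|\ge1$, the kernel in brackets and its gradient in $(z,y)$ are $O(|z|^{-d-\s-2})$. Hence
\[
|W^r|\le C\log(2/y)\,,\qquad|\nabla W^r|\le C\big(y^{-a}+\log(2/y)\big)\,,
\]
and the first integral in \eqref{w1} is bounded. If $\s<0$, then $W^r$ is bounded, and so is the second integral.

If $\s=0$, let $m_\delta:=\int_{B_1}K^\delta=O(\log(2/\delta))$. The perimeter bound for $E^r$ in $B_2$ gives
\[
\|W^r(\cdot,\delta)-m_\delta\bar u^r\|_{L^1(B_1)}\le C\,,\qquad\|Z^r(\cdot,\delta)-c_*\bar u^r\|_{L^1(B_1)}\le C\delta\,.
\]
So the second integral in \eqref{w1} equals $c_*m_\delta\int\eta(\cdot,\delta)+O(1)$, and its main term does not depend on $r$.

\emph{Step 2: the last term in \eqref{w2}.} Let $Y(x):=\vartheta(|x|)x$. We claim that, as $\delta\to0$,
\begin{equation}\label{error}
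\int_{\{y=\delta\}}\eta\dot Z^rW^r=\int\varrho_\delta*\big((\eta W^r)(\cdot,\delta)\big)\,x\cdot D\bar u^r\longrightarrow c_*\int(\tilde g-l)^r\,Y\cdot D\bar u^r\,,
\end{equation}
boundedly for $r$ in compact subsets of $(0,1)$. By the perimeter bound, the limit is $O(r^{2+\s})$.

If $\s<0$, then $W(\cdot,\delta)\to U+\tilde g-l$ uniformly in $B_2$, and \eqref{error} holds because $U=0$ on $\partial E$.

If $\s=0$, we can take $\eta$ out of the convolution with an error $O(\delta\log(2/\delta))$. The kernels $\tilde K_\delta:=c_*^{-1}\varrho_\delta*K^\delta$ are smooth and even, converge to $K$ in $C^1_{\rm loc}(\R^d\setminus\{0\})$, and satisfy $\tilde K_\delta+|z||\nabla\tilde K_\delta|\le CK$. It remains to see that
\[
\frac12\int(\tilde K_\delta*\bar u^r-\tilde g^r)\,Y\cdot D\bar u^r\to0\,.
\]
This quantity is the first variation along $Y$, at $F=E^r$, of
\[
\int_{F\cap B_{3/r}}\int_{B_{3/r}\setminus F}\tilde K_\delta(x-z)\ud z\ud x+\int_{F\cap B_2}\tilde g^r\,.
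\]
It converges to the first variation of the same functional with kernel $K$. By the definition of $\tilde g$, the latter is the derivative $\F'(0)$ in \eqref{inner} for $E^r$, which is zero.

\emph{Conclusion.} We integrate \eqref{w2} with respect to $\ud r/r$ and let $\delta\to0$. Since $2+\s>0$, Steps 1 and 2 give $\int_0^{r_0}\int y^a\omega(\dot W^r)^2\ud X\frac{\ud r}r<\infty$ for some $r_0>0$. By Fubini's Theorem,
\[
\int_{\{|X|<r_0/2\}}y^a|X|^{\s-d-2}(X\cdot\nabla W+\s W)^2\ud X<\infty\,.
\]
The integrand is scale invariant, so $\dot W^r\to0$ in $L^2_{\rm loc}(\{y>0\})$ as $r\to0$. Hence $X\cdot\nabla Z^r=\dot Z^r\to0$ in the sense of distributions. It follows that $\varrho_y*u_{E^0}(x)$ is homogeneous of degree zero in $X$. Letting $y\to0$, we conclude that $E^0$ is a cone.
\end{proof}

\section{Cones in dimensions two and three}

In this section $E=C\times\R^{d-m}$ is an entire minimizer, where $m\in\{2,3\}$ and $C\subset\R^m$ is a cone whose link $\Gamma:=\partial C\cap S^{m-1}$ is nonempty and smooth. For $m=2$ this means that $\Gamma$ is finite, which always holds by Lemma \ref{BV}. We set
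\[
\alpha:=\frac{m-2-\s}2\,,\qquad N(t,c):=(2\cosh t-2c)^{-\frac{m+\s}2}\,,\qquad b:=\int_\Gamma\nu\,.
\]
Given a unit vector $e\in\R^m$, we write $w:=e\cdot\nu=w^+-w^-$.

For $\s>0$ the second variation was computed in \cite{DdPW,FFMMM}, and it was tested on cones with the Hardy weight $r^{-\alpha}$ in \cite{DdPW,CCS}. We need the following version.

\begin{lemma}\label{stability}
The inequality
\begin{equation}\label{stab}
\int_\Gamma F(x)\int_\R\int_\Gamma\big[\cosh(\alpha t)\,\xi(x)\cdot\nu(y)-F(y)\big]N(t,x\cdot y)\ud y\ud t\ud x\ge0
\end{equation}
holds in the following cases:
\begin{itemize}
\item[(a)] $\s>-1$, and $(F,\xi)=(1,\nu)$ or $(F,\xi)=(w^-,-e)$;
\item[(b)] $\s\le-1$ and $(F,\xi)=(w^-,-e)$, where $e\cdot b=0$ and $\partial_eg_R(0)=0$ for all $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be $\partial E$ without the spine $\{0\}\times\R^{d-m}$. Integrals are over $M$, and a prime denotes evaluation at the second variable.

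Let $X$ be a smooth field with compact support away from the spine, and let $\varphi:=X\cdot\nu$. In \eqref{inner} we replace $k_R$ by the smooth kernel $k_R-k_\delta$, keeping the forcing term $g_R$. The first and second variations are then
\[
\int g_\delta\varphi\qquad\text{and}\qquad\int\varphi\Div(g_\delta X)-2\iint(k_R-k_\delta)\varphi\varphi'\,.
\]
On the smooth surface $M$ we have $\psi_t*u=O(t^{1-\s})$ locally uniformly. So $g_\delta$ converges locally uniformly on $M$ as $\delta\to0$, and the limit is zero because $\F'(0)=0$. Moreover $\nabla g_\delta=\nabla g_R+2\int(k_R-k_\delta)\nu'$. Hence $\F''(0)\ge0$ gives
\[
\lim_{\delta\to0}\iint(k_R-k_\delta)\,\varphi\,(X\cdot\nu'-\varphi')+\frac12\int\varphi\,X\cdot\nabla g_R\ge0\,.
\]
Let $\mathsf F\ge0$ be convex, positively $1$-homogeneous and smooth away from $0$. Set $F=\mathsf F(\nu)$ and $\xi=\nabla\mathsf F(\nu)$, and take $X=\zeta\xi$ on $M$, with $\zeta\in C^\infty_c(M)$. Then $\varphi=\zeta F$ and $F'-\xi\cdot\nu'\ge0$, and we get
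\begin{equation}\label{stabR}
\iint k_R\,\zeta^2F(F'-\xi\cdot\nu')\le\frac12\iint k_R(\zeta-\zeta')^2FF'+\frac12\int\zeta^2F\,\xi\cdot\nabla g_R\,.
\end{equation}
The choice $\mathsf F(p)=|p|$ gives the pair $(1,\nu)$. The choice $2\mathsf F(p)=\sqrt{(e\cdot p)^2+\e|p|^2}-e\cdot p$ gives the pair $(w^-,-e)$ as $\e\to0$, by Fatou's Lemma. By \eqref{derg}, in both (a) and (b) the last term of \eqref{stabR} tends to zero as $R\to\infty$.

Let $r$ be the distance from the spine, and let $\zeta=r^{-\alpha}\omega$. Letting $R\to\infty$ in \eqref{stabR}, we obtain
\begin{equation}\label{ground}
\int\omega^2r^{-\alpha}F\;{\rm p.v.}\!\!\int K\big(r^{-\alpha}\xi\cdot\nu'-r'^{-\alpha}F'\big)+\frac12\iint K\,(rr')^{-\alpha}FF'(\omega-\omega')^2\ge0\,.
\end{equation}
All terms converge absolutely at infinity, except for the one containing $\xi\cdot\nu'$ in case (b). That term is integrated first over the dilated copies of $\Gamma$, on which $w$ has zero mean. This gains one power of decay, uniformly in $R$, which is enough because $\s>-2$.

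In the inner integral of \eqref{ground} we integrate out the variables in $\R^{d-m}$, which turns $K$ into $c|z|^{-m-\s}$, and we write $r'=re^t$. At a point lying over $x\in\Gamma$, the result is
\[
c\,r^{-\alpha-1-\s}\int_\R\int_\Gamma\big[e^{\alpha t}\xi(x)\cdot\nu(y)-F(y)\big]N(t,x\cdot y)\ud y\ud t\,.
\]
Since $N$ is even in $t$, we can replace $e^{\alpha t}$ by $\cosh(\alpha t)$.

Finally, take $\omega=\omega_0(T^{-1}\log r)\,\omega_1(x''/L)$, where $x''\in\R^{d-m}$ and $\omega_0,\omega_1$ are fixed cut-off functions. The first term of \eqref{ground} is $cTL^{d-m}$ times the left side of \eqref{stab}. The second is at most $CT^{-1}L^{d-m}+o(L^{d-m})$ as $L\to\infty$, because $t^2N(t,x\cdot y)$ is integrable on $\R\times\Gamma\times\Gamma$. We conclude by letting first $L\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{theorem}\label{two}
Let $\s\in(-2,0]$ and $m=2$. Then $0\notin\Sigma(E)$.
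\end{theorem}

\begin{proof}
Suppose that $0\in\Sigma(E)$. We first choose $e$. If $\s\ne-1$, we take $e\perp b$. By \eqref{flow},
\[
t\partial_t\nabla g_t(0)=-c\,t^{-1-\s}b\,.
\]
If $\s<-1$, this and \eqref{degenerate} give $\partial_eg_t(0)=0$ for all $t$. If $\s=-1$, they show that $b=0$ and that $\nabla g_t(0)$ is constant, and we take $e\in\R^2$ orthogonal to this constant vector. In all cases Lemma \ref{stability} applies to $(w^-,-e)$, and
\[
\sum_\Gamma w^+=\sum_\Gamma w^-=:\mu\,.
\]

Since $N$ is increasing in $c$, the innermost integral in \eqref{stab} is
\begin{multline*}
\sum_{y\in\Gamma}\big[(\cosh\alpha t-1)w^-(y)-\cosh(\alpha t)w^+(y)\big]N(t,x\cdot y)\\
\le\mu\cosh(\alpha t)\,N(t,1)\Big[1-\frac1{\cosh\alpha t}-\Big(\tanh\frac{|t|}2\Big)^{2-2\alpha}\Big]\,,
\end{multline*}
where $\alpha=-\s/2\in[0,1)$. The last bracket is negative for $t\ne0$. For $\alpha\le\frac12$ this follows from $1-1/\cosh(t/2)<\tanh^2(t/2)$, and for $\alpha\ge\frac12$ from $1-1/\cosh t<\tanh(|t|/2)$. So \eqref{stab} forces $\mu=0$. Then $w\equiv0$, and $E$ is a half-space.

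For $\s>-1$ this contradicts $0\in\Sigma(E)$, and for $\s=-1$ it contradicts $b=0$. For $\s<-1$, \eqref{degenerate} gives $\nabla U(0)=0$. Since $U=k_R*u-g_R$ and $D^2g_R\to0$ as $R\to\infty$, the gradient of $U$ is constant along the hyperplane $\partial E$, hence zero there. Let $A\subset E$ be a layer of thickness $s$ over a unit ball of $\partial E$. Then \eqref{potential} gives $cs^2\le o(s^2)$, a contradiction.
\end{proof}

From now on $m=3$ and $\s\in[-\frac12,0]$. Then $\alpha\in[\frac12,\frac34]$, and the exponent in $N$ is $\alpha-2$. For $x,y\in S^2$ we use the variable $v:=|x-y|^2/4\in[0,1]$, and we set
\[
\K(v):=\int_\R N(t,x\cdot y)\ud t\,,\quad\ \D(v):=\int_\R(\cosh\alpha t-1)N(t,x\cdot y)\ud t\,,\quad\ \D_0:=\int_0^1\D\,.
\]
Both functions are decreasing. In terms of Euler's Beta function,
\begin{equation}\label{beta}
\begin{gathered}
\kappa:=\K(1)=\mathrm B(2-\alpha,2-\alpha)\,,\\
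\D_0+\kappa\ge\D(1)+\kappa=\mathrm B(2,2-2\alpha)=\frac1{(2-2\alpha)(3-2\alpha)}\,.
\end{gathered}
\end{equation}

\begin{lemma}[Calibration]\label{calibration}
Let $L$ be the length of $\Gamma$. For all $x,e\in S^2$,
\[
\Big|\int_\Gamma(\D-\D_0)\,e\cdot\nu(y)\ud y\Big|\le\alpha^2L\,.
\]
If $e\perp x$, the right side can be replaced by $0.64\,\alpha^2L$.
\end{lemma}

\begin{proof}
For $t>0$ let $\tau:=2\sinh(t/2)$, so that $N=(\tau^2+4v)^{\alpha-2}$. We have $\cosh\alpha t-1\le\alpha^2\tau^2/2$ and $\ud\tau/\ud t=\sqrt{1+\tau^2/4}\ge\max\{1,\sqrt\tau\}\ge\tau^{2\alpha-1}$. Therefore
\begin{equation}\label{Dprime}
0\le-\D'(v)\le4(2-\alpha)\alpha^2\int_0^\infty\tau^{3-2\alpha}(\tau^2+4v)^{\alpha-3}\ud\tau=\frac{\alpha^2}{2v}\,.
\end{equation}

Let $f:=\D-\D_0$ and $\bar f(v):=v^{-1}\int_0^vf$. We use polar coordinates $(\theta,\phi)$ centred at $x$, with unit tangent vectors $\hat\theta,\hat\phi$. We choose them so that the tangential part of $e$ at $y$ is
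\[
(e_1\cos\theta\cos\phi-e_0\sin\theta)\,\hat\theta-e_1\sin\phi\,\hat\phi\,,\qquad e_0=e\cdot x\,,\quad e_0^2+e_1^2=1\,.
\]
By \eqref{Dprime}, the function $S:=e_1\bar f\sin\theta\sin\phi$ is absolutely continuous along the closed curves which form $\Gamma$. So its rotated gradient $(\sin\theta)^{-1}\partial_\phi S\,\hat\theta-\partial_\theta S\,\hat\phi$ has zero flux through $\Gamma$. We subtract it from the tangential part of $fe$, using $\partial_\theta(\bar f\sin\theta)=(1+\cos\theta)f-\bar f$. This gives $\int_\Gamma fe\cdot\nu=\int_\Gamma Y\cdot\nu$, where
\[
Y:=-e_1A\,(\cos\phi\,\hat\theta+\sin\phi\,\hat\phi)-e_0f\sin\theta\,\hat\theta\,,\qquad A:=\bar f-f\cos\theta\,.
\]
We have $|Y|\le(A^2+f^2\sin^2\theta)^{1/2}=|\bar fx-fy|$, and $|Y|=|A|$ if $e\perp x$.

To estimate these quantities, write $f(v)=\int_0^1(\chi_{\{v<s\}}-s)(-\D'(s))\ud s$. For the step function $\chi_{\{v<s\}}-s$ in place of $f$, we find
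\[
\begin{aligned}
A&=2v(1-s)\,,&\quad|\bar fx-fy|&=2\sqrt v\,(1-s)&&\text{if }v<s\,,\\
A&=s(1/v-2v)\,,&|\bar fx-fy|&=s\sqrt{v^{-2}-4+4v}\le s/v&&\text{if }v>s\,.
\end{aligned}
\]
By linearity and \eqref{Dprime},
\begin{align*}
\alpha^{-2}|A|&\le\big|\tfrac12-v^2\big|+v\big(\log\tfrac1v-1+v\big)\,,\\
\alpha^{-2}|\bar fx-fy|&\le\tfrac12+\sqrt v\,\big(\log\tfrac1v-1+v\big)\,.
\end{align*}
If $v^2\le\frac12$, the first bound equals $\frac12+v(\log\frac1v-1)\le\frac12+\exp(-2)<0.64$. Otherwise it is at most $v^2-\frac12+(1-v)^2\le\frac12$. The second bound is at most $1$. To see this, put $s=\sqrt v$ and use $\log\frac1v\le\frac1{2s}+2\log4-2$ for $s\le0.45$, and $\log\frac1v\le\frac1s-s$ for $s\ge0.45$.
\end{proof}

\begin{theorem}\label{three}
Let $\s\in[-\frac12,0]$ and $m=3$. Then $0\notin\Sigma(E)$.
\end{theorem}

\begin{proof}
If $w\equiv0$ for some $e$, then $C$ is a cylinder and Theorem \ref{two} applies. We assume that this is not the case, and we derive a contradiction. The two inequalities in Lemma \ref{stability}(a) read
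\begin{gather}
\int_\Gamma\int_\Gamma\K\,\big(1-\nu(x)\cdot\nu(y)\big)\le\int_\Gamma\int_\Gamma\D\,\nu(x)\cdot\nu(y)\,,\label{I}\\
\int_\Gamma w^-(x)\int_\Gamma\big(\D\,w(y)+\K\,w^+(y)\big)\ud y\ud x\le0\,.\label{II}
\end{gather}

The set $G:=\{e\in S^2:w\ge0\}$ is closed and disjoint from $-G$. It is also open. Indeed, for $e$ near a point of $G$, the inner integral in \eqref{II} is at least $\kappa\int_\Gamma w^+-C_\Gamma\|w^-\|_\infty>0$, which forces $w^-\equiv0$. Since $S^2$ is connected, $G$ is empty.

Choose $e$ with $e\cdot b=|b|$. Since $w^-\not\equiv0$, the inner integral in \eqref{II} is nonpositive at some $x\in\Gamma$. Using $\K w^+\ge\kappa w$ and Lemma \ref{calibration}, we get
\[
(\D_0+\kappa)|b|\le\alpha^2L\,.
\]
On the other hand, \eqref{I} and Lemma \ref{calibration} with $e=\nu(x)$ give
\[
\kappa\,(L^2-|b|^2)\le\D_0|b|^2+0.64\,\alpha^2L^2\,.
\]
Combining these inequalities with \eqref{beta}, we obtain
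\begin{equation}\label{final}
\mathrm B(2-\alpha,2-\alpha)\le0.64\,\alpha^2+\alpha^4(2-2\alpha)(3-2\alpha)\le0.64\,\alpha^2+\frac\alpha3\,.
\end{equation}
In the last step we used that the maximum of $\alpha^3(2-2\alpha)(3-2\alpha)$ on $[0,1]$, attained at $\alpha=1-1/\sqrt{10}$, is less than $0.331$.

The function $\log\mathrm B(2-\alpha,2-\alpha)$ is convex, and its derivative at $\alpha=1$ equals $2$. So its derivative is at most $2$ on $[\frac12,\frac34]$. On this interval, the logarithmic derivative of the right side of \eqref{final} is larger than $2$. Hence \eqref{final} must also hold at $\alpha=\frac34$. There, however, the left side is $\Gamma(\frac54)^2/\Gamma(\frac52)>0.618$ and the right side is $0.61$.
\end{proof}

\section{The regularity theorem}

We set $d_\s:=4$ if $\s\in[-\frac12,0]$, and $d_\s:=3$ if $\s\in(-2,-\frac12)$.

\begin{theorem}[Regularity]\label{main}
Let $d\ge2$ and $\s\in(-2,0]$, and let $E$ be a local minimizer of $\hh^\s$ in $\Omega$. Then $E$ has locally finite perimeter in $\Omega$, and there is a relatively closed set $\Sigma\subset\partial E\cap\Omega$ with the following properties.
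\begin{itemize}
\item[(i)] $(\partial E\cap\Omega)\setminus\Sigma$ is a hypersurface of class $C^\infty$ if $\s>-1$, and of class $C^1$ if $\s\le-1$.
\item[(ii)] $\Sigma$ is empty if $d<d_\s$, is discrete if $d=d_\s$, and has Hausdorff dimension at most $d-d_\s$ if $d>d_\s$.
\end{itemize}
\end{theorem}

\begin{proof}
The statement is local, so by Lemma \ref{trunc} we may assume that $E$ is $(R,\lambda,g)$-minimal. The perimeter is locally finite by Lemma \ref{BV}, and (i) holds with $\Sigma=\Sigma(E)$. We prove (ii) by Federer's dimension reduction \cite{F}.

By a \emph{singular $m$-cone} we mean an entire minimizer of the form $C\times\R^{d-m}$, up to a rotation, where $C$ is a cone and the origin belongs to the singular set. By Theorem \ref{cone} and \eqref{usc}, every blow-up at a singular point is a singular $d$-cone. If we blow up a singular $m$-cone at a singular point outside its spine, the limit is also invariant in the radial direction, so it is a singular $(m-1)$-cone.

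By Theorem \ref{two}, there are no singular $m$-cones with $m\le2$. For $\s>-1$ it follows that a singular $3$-cone has a smooth link. By Theorem \ref{three}, there are therefore no singular $m$-cones with $m<d_\s$. This proves (ii) for $d<d_\s$.

Let $d=d_\s$, and suppose that points $x_n\in\Sigma\setminus\{x_0\}$ converge to $x_0\in\Sigma$. By \eqref{usc}, a blow-up at $x_0$ along $r_n=|x_n-x_0|$ has a singular point on the unit sphere. A further blow-up gives a singular $(d-1)$-cone, which is impossible.

Finally, let $d>d_\s$ and suppose that $\mathcal H^s(\Sigma)>0$ for some $s>d-d_\s$. At $\mathcal H^s$-almost every point of $\Sigma$, the upper density of $\Sigma$ with respect to the Hausdorff content $\mathcal H^s_\infty$ is positive. By \eqref{usc}, the singular set of a suitable blow-up at such a point has positive $\mathcal H^s$ measure. As long as the spine has dimension less than $s$, we can repeat the argument at a point outside the spine. We end with a singular $m$-cone with $d-m\ge s$. Then $m<d_\s$, a contradiction.
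\end{proof}

\begin{corollary}\label{obstacle}
Let $d\ge2$ and $s\in(0,1)$, and let $\Omega$ be bounded. Let $v\in H^s(\R^d)$ minimize
\[
\frac12\|(-\Delta)^{s/2}v\|_{L^2}^2-\int_\Omega v^+
\]
with respect to perturbations compactly supported in $\Omega$. Then the conclusions of Theorem \ref{main} hold for the set $\{v>0\}$, with $\s=-2s$.
\end{corollary}

\begin{proof}
Let $B'\Subset B\Subset\Omega$ be balls, and let $E:=\{v>0\}\cap B$. For $\varphi\in H^s(\R^d)$ vanishing outside $B$, and for any $F\subset B$, we have $(v+\varphi)^+\ge(v+\varphi)\chi_F$. Taking $F=E$, we find $(-\Delta)^sv=\chi_E$ in $B$. Hence $v-cK*\chi_E$ is smooth in $B$, where $cK$ is the fundamental solution of $(-\Delta)^s$.

Now let $f:=\chi_F-\chi_E$ be supported in $B'$, and take $\varphi=G_Bf$, where $G_B$ is the Green operator of $B$. Minimality gives
\[
2\int vf+\int f\,G_Bf\le0\,.
\]
On $B'\times B'$, the kernel of $G_B$ differs from $cK$ by a bounded function. Since $\hh^\s(F)$ equals $-\int_F\int_FK$ plus a multiple of $|F|$, the set $E$ is a local minimizer in $B'$.
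\end{proof}

\section{A singular minimizer}

\begin{theorem}\label{example}
There is $\s_0>-2$ such that, for every $\s\in(-2,\s_0)$, there is $\theta\in(0,1)$ with the following property. Let $C_\theta:=\{x\in\R^3:|x_3|>\theta|x|\}$. For every $d\ge3$, the set $E:=(C_\theta\times\R^{d-3})\cap B_2$ is a local minimizer of $\hh^\s$ in $B_1$, with $\Lambda=0$. In particular, the bound $d-3$ in Theorem \ref{main} is attained.
\end{theorem}

\begin{proof}
Let $\e:=2+\s<\frac12$, and let first $d=3$. For $\theta\in[\frac12,\frac23]$ and $u=u_{C_\theta}$ we define
\begin{equation}\label{Uex}
U(x):=\int\Big(\frac{K(z-x)+K(z+x)}2-K(z)\Big)u(z)\ud z\,.
\end{equation}
This function is even, axially symmetric and homogeneous of degree $2-\e$. For $|z|>2$ we expand the integrand to second order in $x$. The remainder, and the integral over $B_2$, are bounded in $C^1(B_{3/2})$ uniformly in $\e$ and $\theta$. Hence, in $C^1(B_{3/2})$,
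\begin{align*}
U(x)&=\frac1{2\e}\int_{S^2}u(\omega)\big(3(\omega\cdot x)^2-|x|^2\big)\ud\omega+O(1)\\
&=\frac{2\pi}\e\,\theta(1-\theta^2)(3x_3^2-|x|^2)+O(1)\,.
\end{align*}
For small $\e$, the value of $U$ on $\partial C_\theta\cap S^2$ is negative for $\theta=\frac12$ and positive for $\theta=\frac23$. We choose $\theta$ so that this value is zero. With $\delta(x):=\dist(x,\partial C_\theta)$, the expansion then gives
\begin{equation}\label{lower}
uU\ge\frac c\e\,|x|^{1-\e}\delta(x)\,.
\end{equation}

Let $h(x):=|x|^{3/2}\delta(x)$. We claim that, with $C$ independent of $\e$,
\begin{equation}\label{schur}
\int_{\{h(y)\le h(x)\}}K(x-y)\ud y\le C|x|^{1-\e}\delta(x)\,.
\end{equation}
By scaling we may take $|x|=1$. The domain of integration has measure at most $C\delta(x)r^{1/2}$ in the shell $\{r\le|y|\le2r\}$, and at most $C\delta(x)r^2$ in $B_r(x)$ for $r\le\frac12$. Since $K(z)=|z|^{-1-\e}$, a dyadic sum gives \eqref{schur}. By symmetry, \eqref{schur} and \eqref{lower}, for small $\e$ and every bounded set $A$ we obtain
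\begin{equation}\label{exmin}
\int_A\int_AK(x-y)\ud y\ud x\le2\int_A\int_{\{h(y)\le h(x)\}}K(x-y)\ud y\ud x\le\int_AuU\,.
\end{equation}

For $d>3$ we define $U$ by \eqref{Uex} in $\R^d$, and we extend $u$ and $h$ independently of the last $d-3$ variables. Integration in these variables multiplies $U$ and the left side of \eqref{schur} by the same constant, so \eqref{exmin} still holds.

Finally, write $\hh^\s(F)=-\int_F\int_FK+c_\s|F|$, and set $g:=2K*\chi_E-U-c_\s$. Since $u$ is even, $g$ is smooth in $B_2$. If $A:=E\triangle F\Subset B_1$ and $f:=\chi_F-\chi_E$, then
\[
\hh^\s(F)-\hh^\s(E)+\int gf=\int_AuU-\iint K(x-y)f(x)f(y)\ud y\ud x\,,
\]
which is nonnegative by \eqref{exmin}.
\end{proof}

\appendix
\section{Lipschitz minimizers are smooth}

For $\s>0$ the statement below is due to \cite{FV,BFV}. We use two known facts, for $\tau\in(0,1]$.

The first is the nonlocal De Giorgi--Nash theorem \cite{Kas,Coz}. Let $a(x,y)$ be symmetric, with $0<c\le a\le1$, and let $v\in L^\infty(\R^n)\cap H^{\tau/2}_{\rm loc}$ satisfy
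\[
\iint a(x,y)\frac{(v(x)-v(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+\tau}}\ud y\ud x=\int b\,\varphi\qquad\text{for all }\varphi\in C_c^\infty(B_1)\,.
\]
Then $\|v\|_{C^{\beta_0}(B_{1/2})}\le C(\|v\|_\infty+\|b\|_\infty)$, where $\beta_0>0$ and $C$ depend only on $n$, $\tau$ and $c$.

The second is the Schauder estimate \cite[Proposition 2.8]{Sil}: for $0<\beta<\tau$,
\begin{equation}\label{schauder}
\|v\|_{C^{1,\beta}(\R^n)}\le C\big(\|(-\Delta)^{\tau/2}v\|_{C^{1+\beta-\tau}(\R^n)}+\|v\|_\infty\big)\,.
\end{equation}

\begin{proposition}\label{smooth}
Let $\s\in(-1,0]$. If $E$ is $(R,\lambda,g)$-minimal in an open set, and coincides there with the subgraph of a $1$-Lipschitz function $f$, then $\partial E$ is $C^\infty$ in that set.
\end{proposition}

\begin{proof}
Let $n:=d-1$, $\tau:=1+\s$ and $q_f(x,z):=(f(x+z)-f(x))/|z|$. The statement is local. By Lemma \ref{trunc} we may lower $R$ and rescale whenever convenient, and we may modify $f$ far from the point under consideration.

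\emph{Step 1: the equation.} Comparing $E$ with the subgraphs of $f+s\varphi$, we find that
\[
2\,{\rm p.v.}\!\int_{\R^n}\int_0^{f(x+z)-f(x)}k_R(z,s)\ud s\ud z=g(x,f(x))
\]
in the weak sense. Take $R=4$. The kernel $k_R(z,s)-K(z,s)\vartheta(|z|)\vartheta(|s|/2)$ is smooth, compactly supported and even in each variable. Its contribution to the left side is its convolution with $u$, evaluated at $(x,f(x))$. Hence
\begin{equation}\label{graph}
T\big(G(q_f)\big)=\gamma(x,f)\,,\qquad\text{where}\quad Tp(x):={\rm p.v.}\!\int_{\R^n}p(x,z)\frac{\vartheta(|z|)}{|z|^{n+\s}}\ud z\,.
\end{equation}
Here $\gamma$ is smooth, and $G(q):=\int_0^q(1+s^2)^{-(d+\s)/2}\ud s$ is odd.

A difference quotient $v:=(f(\cdot+h)-f)/|h|$ is bounded and satisfies
\begin{equation}\label{linear}
\LL v:=T(a\,q_v)=\gamma_1+\gamma_2v\,,\qquad a:=\int_0^1G'\big((1-s)q_f+s\,q_{f(\cdot+h)}\big)\ud s\,,
\end{equation}
where $\gamma_1,\gamma_2$ are bounded and Lipschitz, uniformly in $h$. The coefficient $a$ is symmetric in the points $x$ and $x+z$, and $c\le a\le1$. Replacing $a\vartheta$ by $a\vartheta+1-\vartheta$ changes the right side by a bounded function. By the De Giorgi--Nash theorem, $f\in C^{1,\beta_0}$.

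Fix $0<\beta<\min\{\beta_0,\tau\}$. After a rotation and a rescaling, we may assume that $\|\nabla f\|_{C^\beta(\R^n)}$ is as small as we wish.

\emph{Step 2: a linear estimate.} For a function $p$ on $\R^n\times B_1$ we set
\[
[p]:=\sup\Big(|p(x,z)|+|z|^{-\beta}|p(x,z)+p(x,-z)|+|z|^{1-\beta}|\nabla_xp(x,z)|\Big)\,.
\]
To estimate $Tp(x+h)-Tp(x)$, we use the second term for $|z|<|h|$ and the third for $|z|>|h|$. Since $0<\beta-\s<1$, this gives
\[
\|Tp\|_{C^{\beta-\s}}\le C[p]\,.
\]
We have $[q_v]\le C\|\nabla v\|_{C^\beta}$. Moreover, if $\Theta$ is a smooth odd function of several variables, then $[\Theta(p_1,\dots,p_j)]$ is bounded in terms of the $[p_i]$.

Since $G'$ is even and $G'(0)=1$, we have $[(a-1)q_v]\le C\|\nabla f\|_{C^\beta}\|\nabla v\|_{C^\beta}$. The operator $v\mapsto Tq_v$ is a multiple of $(-\Delta)^{\tau/2}$, up to an operator bounded on $C^{\beta-\s}$. So \eqref{schauder} holds with $\LL$ in place of $(-\Delta)^{\tau/2}$.

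To localize, let $\eta,\eta_1$ be cut-off functions between $B_\rho$ and $B_{\rho+r}\subset B_1$, with $\eta_1=1$ on the $r/4$-neighbourhood of the support of $\eta$. Then
\[
\LL(\eta v)=\eta\LL v-\eta\LL\big((1-\eta_1)v\big)+T\big(a\,q_\eta\,(\eta_1v)(x+z)\big)\,.
\]
The middle term has Lipschitz norm at most $Cr^{-C}\|v\|_\infty$, as one sees by integrating in the variable $y=x+z$. The last term is bounded in $C^{\beta-\s}$ by $Cr^{-C}\|v\|_{C^1(B_{\rho+r})}$. Therefore
\begin{equation}\label{local}
\|v\|_{C^{1,\beta}(B_\rho)}\le Cr^{-C}\big(\|\LL v\|_{C^{\beta-\s}(B_{\rho+r})}+\|v\|_{C^1(B_{\rho+r})}+\|v\|_\infty\big)\,.
\end{equation}

\emph{Step 3: bootstrap.} Suppose that $f\in C^{j,\beta}$ for some $j\ge1$, and let $v$ be a difference quotient of a derivative of $f$ of order $j-1$. Then $v\in C^{1,\beta}$, and $\|v\|_\infty$ is bounded independently of $h$. We claim that, for $\frac12\le\rho\le1$ and uniformly in $h$,
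\[
\|\LL v\|_{C^{\beta-\s}(B_\rho)}\le C\big(1+\|v\|_{C^1(B_\rho)}\big)\,.
\]
For $j=1$ this follows from \eqref{linear}. For $j\ge2$ we take $a=G'(q_f)$, differentiate \eqref{graph} $j-1$ times, and form a difference quotient. Apart from $\LL v$, the left side contains only terms $T(\Theta(q_{f_1},q_{f_2},\dots))$, where $\Theta$ is smooth and odd and the $f_i$ have gradients bounded in $C^\beta$. The right side has Lipschitz norm at most $C(1+\|v\|_{C^1(B_\rho)})$. This proves the claim.

We insert the claim in \eqref{local} and interpolate the $C^1$ norm between $C^{1,\beta}$ and $L^\infty$. This gives
\[
\|v\|_{C^{1,\beta}(B_\rho)}\le\tfrac12\|v\|_{C^{1,\beta}(B_{\rho+r})}+Cr^{-C}\,.
\]
The usual iteration on the radii bounds $v$ in $C^{1,\beta}(B_{1/2})$, uniformly in $h$. Hence $f\in C^{j+1,\beta}$ near every point, and by induction $f\in C^\infty$.
\end{proof}

\end{document}
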